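\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\zb}{\bar z}
\newcommand{\vk}{\vec k}
\newcommand{\vq}{\vec q}
\newcommand{\kk}{\vec k^{\,2}}
\newcommand{\qq}{\vec q^{\;2}}
\newcommand{\ep}{\epsilon}
\newcommand{\MS}{\overline{\rm MS}}

\begin{document}

\title{High-energy heavy-flavor production\\ with a general-mass next-to-leading impact factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the next-to-leading impact factor for a forward heavy-flavored hadron in hybrid high-energy/collinear factorization, keeping the quark mass in all partonic channels and for every conformal spin. It contains the massive leading-order and the massless next-to-leading descriptions as limits. We also find that the published massless vertex needs an additional finite term when it is used with standard $\MS$ fragmentation functions.
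\end{abstract}

\section{Introduction}
\label{sec:intro}

Forward charm and bottom production tests two resummations of Quantum Chromodynamics (QCD) at once. A large rapidity distance $\Delta Y$ between two tagged objects generates energy logarithms, which the BFKL equation~\cite{FKL,BL} resums in the leading and next-to-leading approximation (NLA). A transverse momentum above the quark mass $m$ generates mass logarithms, which are resummed by parton distribution functions (PDFs) and fragmentation functions (FFs). Both matter at the LHC and at the Forward Physics Facility~\cite{FPF}, where forward charm is sensitive to an intrinsic component of the proton~\cite{NNPDF,MS}.

Bolognino \emph{et al.}~\cite{source} presented resummed distributions for two such reactions and observed that they are stable under scale variations. The two reactions rely on different approximations for the impact factor, the vertex that couples the heavy flavor to the BFKL Green's function. For heavy-light dijets~\cite{dijet} the mass is exact, but incoming heavy quarks are dropped and the $g\to Q\bar Q$ transition is computed at leading order (LO). For a $D^{*\pm}$ meson plus a Higgs boson~\cite{DH}, heavy-quark PDFs and FFs are included, but the vertex is massless. The latest study of Higgs-plus-charm production~\cite{CL} has both impact factors at next-to-leading order (NLO), and it still uses the massless hadron vertex of Ivanov and Papa~\cite{IP}.

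In this work we obtain the complete ${\cal O}(\alpha_s^2)$ hadron impact factor for arbitrary quark mass, so that one NLO vertex covers both reactions. The main new ingredient is the channel with an incoming massive quark. Then we take the massless limit and show in two ways that the $\MS$ coefficient functions differ from those of~\cite{IP} by a finite term.

Our calculation starts from the massive Reggeon vertices~\cite{FF92,FFQ} in the form given by Fadin, Fiore, Kotsky and Papa~\cite{FFKPq,FFKPg}. It uses the projection method of~\cite{IP} and the general-mass subtraction of collinear factorization~\cite{ACOT,Collins98,KKSS,BBR}. The closest earlier result is the NLO impact factor of a massive quark~\cite{FFKPq,CR,CDR}. That quantity is integrated over the final state, so it cannot be convoluted with FFs. Massive NLO impact factors are also known for quarkonia~\cite{onia}. In the saturation formalism, Ref.~\cite{Altinoluk} gives open heavy flavor at LO and the heavy-quark contribution to light-hadron production at NLO. To our knowledge, an NLO vertex for open heavy flavor with the mass kept in all channels has not been given before.

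\section{General-mass impact factor}
\label{sec:result}

We take one quark $Q$ of pole mass $m$ and $n_f-1$ massless quarks $q$. The coupling, the PDFs $f_a$ and the FFs $D_b$ are in the $\MS$ scheme with $n_f$ flavors. A parton $a$ with light-cone momentum fraction $x$ absorbs a Reggeon of transverse momentum $\vq$. It produces a parton $b$ with fraction $zx$ and transverse momentum $\vk$. This parton fragments into a hadron with $x_h=\xi zx$ and $\vk_h=\xi\vk$. We write
\begin{equation}
\zb=1-z,\qquad \rho=\frac{m^2}{\kk},\qquad L=\ln\rho,\qquad \gamma=i\nu-\frac12,\qquad \bar C=C_F-\frac{C_A}{2}.
\end{equation}
For conformal spin $n\ge0$, the LO BFKL eigenvalue is $\omega=(\alpha_sC_A/\pi)\chi$, with
\begin{equation}
\chi=2\psi(1)-\psi\left(\tfrac n2-\gamma\right)-\psi\left(\tfrac n2+1+\gamma\right),\qquad \chi'=\partial_\gamma\chi .
\end{equation}
The coefficient functions $C_{ab}$ are defined by the projected impact factor,
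\begin{multline}
\int d^2q\,(\qq)^{\gamma-1}e^{in(\phi_q-\phi_h)}\frac{d\Phi(\vq\,)}{dx_h\,d^2k_h}
=\frac{\Phi_0}{\vk_h^{\,2}}\sum_{a,b}\int_{x_h}^1\frac{d\xi}{\xi}\,(\kk)^\gamma D_b(\xi,\mu_F)\\
\times\int_0^1\frac{dz}{z}\,f_a\Big(\frac{x_h}{z\xi},\mu_F\Big)
\Big[c_a\,\delta_{ab}\,\delta(\zb)+\frac{\alpha_s}{2\pi}\,C_{ab}(z)\Big].
\label{eq:def}
\end{multline}
Here $\Phi_0=2\pi\alpha_s(\mu_R)\sqrt{2C_F/C_A}$, $c_q=c_Q=1$, $c_g=C_A/C_F$, and $f_a(x)=0$ for $x>1$. Antiquarks have the same coefficients as quarks. In a cross section, the Green's function supplies the factor $(xx's/s_0)^\omega$, where $x'$ refers to the other proton and $s_0$ is the BFKL energy scale. This factor belongs inside the convolution.

All real emissions are described by two functions. We measure momenta in units of $|\vk|$ and set
\begin{equation}
E(\vq\,)=(\qq)^\gamma e^{in(\phi_q-\phi_h)},\qquad \Delta_\zeta=(\zeta\vq-\vk)^2+\lambda,\qquad [dq]=\frac{d^2q}{\pi}.
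\end{equation}
For $0\le\zeta<1$ and $\lambda>0$, the integrals
\begin{equation}
T(\zeta,\lambda)=\int[dq]\,E\,\frac{(1-\zeta)^2}{\Delta_1\Delta_\zeta},\qquad
U(\zeta,\lambda)=\lambda\int[dq]\,\frac{E}{\qq}\Big(\frac1{\Delta_1}-\frac1{\Delta_\zeta}\Big)^2
\label{eq:TU}
\end{equation}
converge absolutely. With the entries of Table~\ref{tab}, we define
\begin{align}
W_{ab}(\zeta)&=p_{ab}\,T(\zeta,\lambda_{ab})+u_{ab}\,U(\zeta,\lambda_{ab}),\nonumber\\
R_{ab}(z)&=(c_b+c_az^{-2\gamma})\,W_{ab}(0)+\kappa_{ab}\big[W_{ab}(z)-(1+z^{-2\gamma})\,W_{ab}(0)\big].
\label{eq:R}
\end{align}

\begin{table}[t]
\centering
\begin{tabular}{cccccc}
\toprule
$ab$ & $p_{ab}$ & $u_{ab}$ & $e_{ab}$ & $\lambda_{ab}$ & $\kappa_{ab}$\\
\midrule
$QQ$ & $C_F(1+z^2)/\zb$ & $-2C_Fz/\zb$ & $C_F\zb$ & $\zb^2\rho$ & $\bar C/C_F$\\
$Qg$ & $C_F(1+\zb^2)/z$ & $-2C_F\zb/z$ & $C_Fz$ & $z^2\rho$ & $C_A/(2C_F)$\\
$gQ$ & $(z^2+\zb^2)/2$ & $z\zb$ & $z\zb$ & $\rho$ & $C_A/(2C_F)$\\
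\bottomrule
\end{tabular}
\caption{Data for the transition $a\to b$. In $4+2\ep$ dimensions the splitting function is $p_{ab}+\ep\,e_{ab}+{\cal O}(\ep^2)$.}
\label{tab}
\end{table}

The virtual and soft contributions have a closed form. Let $v=\sqrt{1+4\rho}$, $\sigma=4\rho/v^2$ and $\eta=\ln\frac{v+1}{v-1}$. We need the functions
\begin{align}
J&=\frac{2\eta}{v},\qquad S=(1+2\rho)J-2,\qquad \Pi=\frac13\big[L+4\rho+(1-2\rho)v\eta\big],\label{eq:JSP}\\
K&=\frac1v\Big[\frac{2\pi^2}{3}+\frac{\eta^2}{2}+2\,{\rm Li}_2(e^{-\eta})\Big],\label{eq:K}\\
\Omega&=\frac{L^2}{2}+\frac{2\pi^2}{3}+\sigma+\sigma\Big(1-\frac{3\sigma}{2}\Big)L-\Big(1-\frac\sigma4+\frac{3\sigma^2}{4}\Big)K.\label{eq:Omega}
\end{align}
Both $\Pi$ and $\Omega$ vanish as $m\to0$. With $\beta_0=(11C_A-2n_f)/3$, we combine these functions into
\begin{align}
A={}&2C_A(\chi-1-L)+2\bar CS,\label{eq:A}\\
V={}&\frac{\beta_0}{2}\ln\frac{\mu_R^2}{\kk}-\frac{5n_f}{9}+\Pi+\bar C\Big(2S-\frac J2\Big)\nonumber\\
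&+C_A\Big[\chi\ln\frac{s_0}{\kk}-\frac{\chi^2+\chi'}{2}+\frac{49}{18}+\frac{\pi^2}{2}-\frac32L-\Omega\Big].\label{eq:V}
\end{align}

Our main result is that the heavy channels, $ab=QQ,\,Qg,\,gQ$, have the coefficients
\begin{equation}
\boxed{\;C_{ab}=H_{ab}-(c_b+c_az^{-2\gamma})\,d_{ab}\;}
\label{eq:main}
\end{equation}
where $H_{Qg}=R_{Qg}$, $H_{gQ}=R_{gQ}$ and
\begin{equation}
H_{QQ}=V\delta(\zb)+A\Big[\frac1\zb\Big]_+-4C_A\Big[\frac{\ln\zb}{\zb}\Big]_++\Big(R_{QQ}-\frac{A-4C_A\ln\zb}{\zb}\Big).
\label{eq:HQQ}
\end{equation}
The last bracket is integrable, and the plus distributions act on $0\le z\le1$ at fixed $\vk$. The $d_{ab}$ are the known one-loop matching functions, which are the same for PDFs~\cite{KS,BBR} and FFs~\cite{MN,CNO}:
\begin{equation}
\begin{aligned}
d_{QQ}&=\Big[p_{QQ}\Big(\ln\frac{\mu_F^2}{\zb^2m^2}-1\Big)\Big]_+, &\qquad
d_{Qg}&=p_{Qg}\Big(\ln\frac{\mu_F^2}{z^2m^2}-1\Big),\\
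d_{gQ}&=p_{gQ}\ln\frac{\mu_F^2}{m^2}, &
d_{gg}&=-\frac13\ln\frac{\mu_F^2}{m^2}\,\delta(\zb).
\end{aligned}
\label{eq:d}
\end{equation}

The light channels depend on the mass only through $\Pi$:
\begin{equation}
C_{qq}=C^{(0)}_{qq}+\Pi\,\delta(\zb),\qquad C_{gg}=C^{(0)}_{gg}-c_g\Pi\,\delta(\zb),\qquad C_{qg}=C^{(0)}_{qg},\qquad C_{gq}=C^{(0)}_{gq}.
\label{eq:light}
\end{equation}
Here $C^{(0)}_{ab}$ are the $\MS$ coefficients for $n_f$ massless flavors. Let $C^{\rm IP}_{ab}$ be those of~\cite{IP}, normalized as in Eq.~\eqref{eq:def}. We find in all four massless channels
\begin{equation}
\boxed{\;C^{(0)}_{ab}=C^{\rm IP}_{ab}+2c_a\,z^{-2\gamma}\,p_{ab}(z)\ln z\;}
\label{eq:shift}
\end{equation}
where $p_{gg}=2C_A(z/\zb+\zb/z+z\zb)$ and the other $p_{ab}$ are those of Table~\ref{tab}.

\section{Derivation}
\label{sec:derivation}

We work in $4+2\ep$ dimensions with small $\ep>0$, and we keep $\kk=1$. The factor $\Gamma(1-\ep)(4\pi)^{-\ep}$ is absorbed into the coupling, so that $[dq]=d^{2+2\ep}q/[\pi^{1+\ep}\Gamma(1-\ep)]$. Following~\cite{IP}, we continue the eigenfunction as $E=(\qq)^{\gamma-n/2}(\vq\cdot\vec l\,/\vk\cdot\vec l\,)^n$, with $\vec l=\vec e_1+i\vec e_2$. We also use
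\begin{equation}
J_\ep(\lambda)=\int_0^1\frac{dx}{[\lambda+x(1-x)]^{1-\ep}},\qquad S_\ep=(1+2\rho)J_\ep(\rho)-2\rho^\ep ,
\end{equation}
for which $J_0(\rho)=J$ and $S_0=S$. All corrections are quoted as contributions to $C_{ab}$.

The NLO impact factor is defined in Eq.~(2.7) of~\cite{FFKPq} as the sum of three terms. The first is real emission, with the squared invariant mass of the final state below a cutoff $s_\Lambda\to\infty$. The second is the one-loop vertex. The third removes the gluon emission already counted in the Green's function. For an incoming quark this last term reads
\begin{equation}
-C_A\,\delta(\zb)\int[dq]\,\frac{E}{(\vq-\vk)^2}\,\ln\frac{s_\Lambda^2}{s_0\,(\vq-\vk)^2}.
\label{eq:ct}
\end{equation}

\paragraph{Real emission.}
The Reggeon can couple to the unobserved parton, to the tagged parton or to their parent. The corresponding denominators are $\Delta_0$, $\Delta_1$ and $\Delta_z$, with $\lambda=\lambda_{ab}$. The squared vertices are given in Eqs.~(4.21)--(4.27) of~\cite{FFKPq} for $Q\to Qg$ and in Eqs.~(4.5)--(4.12) of~\cite{FFKPg} for $g\to Q\bar Q$. We take them at zero momentum transfer, project on the color singlet and average over spins. The vector structures are reduced with the identity
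\[
\Big(\frac{\zeta\vq-\vk}{\Delta_\zeta}-\frac{\zeta'\vq-\vk}{\Delta_{\zeta'}}\Big)^2+\lambda\Big(\frac1{\Delta_\zeta}-\frac1{\Delta_{\zeta'}}\Big)^2=\frac{(\zeta-\zeta')^2\,\qq}{\Delta_\zeta\Delta_{\zeta'}}.
\]
All three channels then take the form
\begin{gather}
\int[dq]\,E\,\big[(c_b-\kappa_{ab})\,w_{01}+(c_a-\kappa_{ab})\,w_{0z}+\kappa_{ab}\,w_{1z}\big],\label{eq:real}\\
w_{\zeta\zeta'}=p_{ab}\frac{(\zeta-\zeta')^2}{\Delta_\zeta\Delta_{\zeta'}}+u_{ab}\frac{\lambda}{\qq}\Big(\frac1{\Delta_\zeta}-\frac1{\Delta_{\zeta'}}\Big)^2.\nonumber
\end{gather}
The ${\cal O}(\ep)$ parts of $p_{ab}$ and $u_{ab}$ are regular at $z=1$. For $m\neq0$ they multiply finite integrals and drop out. Since $w_{0z}(\vq\,)=z^2w_{01}(z\vq\,)$, a rescaling gives
\begin{equation}
\int[dq]\,E\,w_{0z}=z^{-2\gamma-2\ep}\int[dq]\,E\,w_{01}.
\label{eq:scaling}
\end{equation}
At $\ep=0$, Eq.~\eqref{eq:real} therefore equals $R_{ab}$. Because $z\ge x_h$, the only remaining singularity is at $z\to1$ in the $QQ$ channel.

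\paragraph{The endpoint.}
The standard two-point integral gives
\begin{equation}
I(\delta)\equiv\int\frac{[dq]\,E}{[(\vq-\vk)^2]^{1+\delta}}
=\frac{\Gamma(\ep-\delta)\,\Gamma(\frac n2+1+\gamma+\ep)\,\Gamma(\frac n2-\gamma-\ep+\delta)}{\Gamma(1-\ep)\,\Gamma(1+\delta)\,\Gamma(\frac n2-\gamma)\,\Gamma(\frac n2+1+\gamma+2\ep-\delta)}.
\end{equation}
Up to ${\cal O}(\ep)$, its value and its derivative at $\delta=0$ are
\begin{equation}
I(0)=\frac1\ep+\chi,\qquad I'(0)=\frac1{\ep^2}-\frac{\pi^2}{6}-\frac{\chi^2+\chi'}{2}.
\label{eq:I}
\end{equation}
Let $\vec r=\vq-\vk$ be the gluon momentum, and write $1/\Delta_1=1/\vec r^{\,2}-\lambda/(\vec r^{\,2}\Delta_1)$. The second term is concentrated at $|\vec r\,|\sim\sqrt\lambda$, where $E=1+{\cal O}(|\vec r\,|)$. The same is true of the leading term $\lambda/\Delta_1^2$ in $U$. Hence
\begin{equation}
T(0,\lambda)=I(0)-\frac{\lambda^\ep}{\ep}+{\cal O}(\sqrt\lambda),\qquad U(0,\lambda)=\lambda^\ep+{\cal O}(\sqrt\lambda).
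\label{eq:smalllambda}
\end{equation}
For $\zeta=z$ we put $\vec r=\zb\,\vec t$. Then $\Delta_1=\zb^2(\vec t^{\;2}+\rho)$ and $\Delta_z=\zb^2[(z\vec t-\vk)^2+\rho]$, and one Feynman parameter gives
\begin{equation}
T(z,\zb^2\rho)=\zb^{2\ep}J_\ep(\rho)+{\cal O}(\zb),\qquad
U(z,\zb^2\rho)=2\zb^{2\ep}\big[\rho^\ep-\rho J_\ep(\rho)\big]+{\cal O}(\zb).
\end{equation}
None of these remainders has a pole in $\ep$. It follows that
\begin{equation}
R_{QQ}=\frac{2C_AI(0)}{\zb}+2\zb^{2\ep-1}\Big[\bar CS_\ep-C_A\rho^\ep\Big(\frac1\ep+1\Big)\Big]+{\cal O}(\ln\zb).
\label{eq:endpoint}
\end{equation}

The first term is the rapidity divergence, and it is the only one affected by the cutoff $\zb>\vec r^{\,2}/s_\Lambda$. Under the $\vq$ integral, the cutoff turns $1/\zb$ into $[1/\zb]_++\delta(\zb)\ln(s_\Lambda/\vec r^{\,2})$. Adding Eq.~\eqref{eq:ct} cancels $s_\Lambda$ and leaves $C_A[I(0)\ln s_0+I'(0)]$ as the coefficient of $\delta(\zb)$. In the second term we use
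\[
\zb^{2\ep-1}=\frac{\delta(\zb)}{2\ep}+\Big[\frac1\zb\Big]_++2\ep\Big[\frac{\ln\zb}{\zb}\Big]_++{\cal O}(\ep^2).
\]
The poles that multiply $[1/\zb]_+$ cancel between the two terms, and we obtain the plus distributions of Eq.~\eqref{eq:HQQ}. The total coefficient of $\delta(\zb)$ is
\begin{equation}
V_{\rm real}=C_A\Big[I(0)\ln s_0+I'(0)-\rho^\ep\Big(\frac1{\ep^2}+\frac1\ep\Big)\Big]+\bar C\,\frac{S_\ep}{\ep}.
\label{eq:Vreal}
\end{equation}

\paragraph{Virtual correction.}
The helicity-flip vertex does not interfere with the Born term. The gluon trajectory and the four parts of the helicity-conserving vertex are Eqs.~(3.6) and (3.8)--(3.11) of~\cite{FFKPq}. In that order, and up to ${\cal O}(\ep)$, they contribute
\begin{align}
V_\omega&=-\frac{C_A}{\ep}\ln s_0, &
V_f&=n_f\Big(\frac1{3\ep}-\frac59\Big)+\Pi,\nonumber\\
V_Q&=-\bar C\Big[\frac{S_\ep}{\ep(1+2\ep)}+\frac J2\Big], &
V_g&=C_A\Big[-\frac1{\ep^2}-\frac1{3\ep}+\frac{13}{18}+\frac{2\pi^2}{3}\Big],
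\label{eq:virt}
\end{align}
\begin{equation}
\frac{V_\delta}{C_A}=\frac{\rho^\ep}{\ep(1+2\ep)}-\int_0^1dz\,z^{2\ep}\Big\{\frac{1+z^2+\ep\zb^2}{2\zb}\big[J_\ep(\rho y^2)-J_\ep(0)\big]+2\rho y\,J_\ep(\rho y^2)\Big\}.
\label{eq:Vdelta}
\end{equation}
In $V_f$, the function $\Pi$ arises as the vacuum-polarization integral $2\int_0^1dz\,z\zb\ln[1+\rho/(z\zb)]$. In $V_\delta$ we have set $y=\zb/z$ and changed the Feynman parameters of~\cite{FFKPq} to $x_1=\zb$ and $x_2=zx$.

To extract the poles of $V_\delta$, write $J_\ep(\lambda)-J_\ep(0)=-2\lambda^\ep/\ep+\hat J_\ep(\lambda)$. The first term is the leading small-$\lambda$ behavior, exact in $\ep$. The remainder is ${\cal O}(\lambda\ln\lambda)$ at small $\lambda$, so it can be integrated at $\ep=0$, where it equals $\hat J(\lambda)=J_0(\lambda)+2\ln\lambda$. Since $(zy)^{2\ep}=\zb^{2\ep}$, the first term contributes
\[
\frac{2\rho^\ep}{\ep}\Big[\frac1{2\ep}-\frac1{1+2\ep}+\frac14\Big]
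\]
to Eq.~\eqref{eq:Vdelta}. Therefore
\begin{gather}
V_\delta=C_A\Big[\rho^\ep\Big(\frac1{\ep^2}-\frac1{2\ep}+2\Big)-\Omega\Big],\label{eq:Vdelta2}\\
\Omega=\int_0^\infty\frac{dy}{(1+y)^2}\Big\{\Big[\frac1y+\frac{y}{2(1+y)}\Big]\hat J(\rho y^2)+2\rho y\,J_0(\rho y^2)\Big\}.\label{eq:Omegaint}
\end{gather}
In the sum of Eqs.~\eqref{eq:Vreal}, \eqref{eq:virt} and \eqref{eq:Vdelta2}, the double poles cancel, and so do the poles proportional to $\ln s_0$ and $S_\ep$. The singular terms that survive are
\[
\frac{n_f-C_A}{3\ep}-\frac{3C_A}{2\ep}\,\rho^\ep=-\frac{\beta_0}{2\ep}-\frac32C_AL+{\cal O}(\ep).
\]
Charge renormalization adds $\frac12\beta_0(1/\ep+\ln\mu_R^2)$ and removes the last pole. The finite terms add up to Eq.~\eqref{eq:V}.

It remains to evaluate $\Omega$. For $0<{\rm Re}\,j<1$, the Mellin transform of $J_0$ is
\[
M(j)=\int_0^\infty d\lambda\,\lambda^{j-1}J_0(\lambda)=\frac{\pi\,\Gamma^2(j)}{\sin(\pi j)\,\Gamma(2j)},\qquad 2(2j+1)M(j+1)=-jM(j).
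\]
The same function is the transform of $\hat J$ for $-1<{\rm Re}\,j<0$. The three $y$ integrals in Eq.~\eqref{eq:Omegaint} are then Beta functions. In the last one we shift $j$ by one unit and use the recurrence. With $N(j)=\pi M(j)/\sin(2\pi j)$, they give $-N(j)$ times $1+2j$, $j^2-j/2$ and $-j$, respectively. Thus
\begin{equation}
\Omega=-\int_{{\rm Re}\,j=-1/4}\frac{dj}{2\pi i}\,\rho^{-j}N(j)\Big(1+\frac j2+j^2\Big)
=\Big(1-\frac12\partial_L+\partial_L^2\Big)\Big[\frac{L^2}{2}+\frac{2\pi^2}{3}-K\Big].
\label{eq:MB}
\end{equation}
In the second step we crossed the pole $N=j^{-3}+2\pi^2/(3j)+{\cal O}(1)$, and we defined $K$ as the inverse transform of $N$ along ${\rm Re}\,j=1/4$. The function $N$ obeys the same recurrence as $M$. Its inverse transform, including the residue met when the contour is shifted back, is
\begin{equation}
(1+4\rho)\,\partial_LK+2\rho K=L .
\label{eq:ode}
\end{equation}
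Equivalently, $\partial_\eta(vK)=\eta+2\ln(1-e^{-\eta})$. The boundary condition $K-L^2/2\to2\pi^2/3$ at $\rho\to0$ selects the solution~\eqref{eq:K}. Using Eq.~\eqref{eq:ode} to eliminate the derivatives in Eq.~\eqref{eq:MB} gives Eq.~\eqref{eq:Omega}.

\paragraph{Collinear matching.}
The functions $H_{ab}$ go with PDFs $\tilde f$ and FFs $\tilde D$ in which mass logarithms are not factorized. These may contain an intrinsic heavy component. They are related to the $n_f$-flavor functions by
\begin{equation}
f_b=\tilde f_b+\frac{\alpha_s}{2\pi}\sum_ad_{ab}\otimes\tilde f_a,\qquad
D_a=\tilde D_a+\frac{\alpha_s}{2\pi}\sum_bd_{ab}\otimes\tilde D_b,
\end{equation}
where $\otimes$ is the Mellin convolution. We invert these relations in the Born term. The first gives $-c_bd_{ab}$. In the second, the Born parton has momentum $\vk/z$, which gives $-c_az^{-2\gamma}d_{ab}$. This establishes Eq.~\eqref{eq:main}.

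\paragraph{Light channels.}
For an incoming light quark, $m$ appears only in $V_f$, which gives $C_{qq}$ in Eq.~\eqref{eq:light}. The channels $qg$ and $gq$ contain no loop. For an incoming gluon, Eqs.~(3.8) and (3.9) of~\cite{FFKPg} give the heavy loop as $c_g[\frac1{3\ep}-\frac59+\Pi-\Xi]\,\delta(\zb)$, with
\begin{equation}
\Xi=\frac13+\frac12\int_0^1dz\Big[z^2+\zb^2-\frac{4\rho\zb}{z}\Big]J_0\Big(\frac{\rho}{z^2}\Big)=2\Pi-\frac23L-\frac{10}{9}.
\end{equation}
The integral follows from the substitution $z=2\sqrt\rho\,\sinh(t/2)$, for which $J_0\,dz=z\,t\,dt$, and one integration by parts. After subtraction of $2c_gd_{gg}$, the heavy flavor contributes
\[
c_g\Big[\frac1{3\ep}+\frac59+\frac23\ln\mu_F^2-\Pi\Big]\delta(\zb).
\]
For a massless flavor, the bracket is replaced by $-\frac1{3\ep}+\frac59$ from the loop plus $\frac23(1/\ep+\ln\mu_F^2)$ from the collinear counterterms. The difference is $-c_g\Pi\,\delta(\zb)$, which completes Eq.~\eqref{eq:light}.

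\section{Small and large masses}
\label{sec:limits}

\paragraph{Massless limit.}
At fixed $z<1$, the collinear singularities cancel inside the square bracket of Eq.~\eqref{eq:R}. As $m\to0$, this bracket tends to $p_{ab}\Theta(z)$, where
\begin{equation}
\Theta(z)=-2z\int\frac{d^2q}{\pi}\,E\,\frac{(\vq-\vk)\cdot(z\vq-\vk)}{(\vq-\vk)^2\,(z\vq-\vk)^2}
\end{equation}
converges absolutely. By Eq.~\eqref{eq:smalllambda}, $W_{ab}(0)$ approaches $p_{ab}(\chi-\ln\lambda_{ab})+u_{ab}$. The matching functions can be written as $d_{ab}=p_{ab}\ln[\mu_F^2/(\lambda_{ab}\kk)]+u_{ab}-e_{ab}$. All mass logarithms therefore cancel in Eq.~\eqref{eq:main}, and its limit is
\begin{equation}
C^{(0)}_{ab}=(c_b+c_az^{-2\gamma})\Big[p_{ab}\Big(\chi+\ln\frac{\kk}{\mu_F^2}\Big)+e_{ab}\Big]+\kappa_{ab}\,p_{ab}\,\Theta(z),\qquad z<1.
\label{eq:C0}
\end{equation}

We now derive Eq.~\eqref{eq:C0} a second time, with $m=0$ from the start. Equations~\eqref{eq:real} and \eqref{eq:scaling} give
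\begin{equation}
(c_b+c_az^{-2\gamma-2\ep})(p_{ab}+\ep\,e_{ab})\Big(\frac1\ep+\chi\Big)+\kappa_{ab}\,p_{ab}\,\Theta(z)+{\cal O}(\ep).
\label{eq:bare}
\end{equation}
In $4+2\ep$ dimensions, the change of variable $\vk=\vk_h/\xi$ has the Jacobian $\xi^{-2-2\ep}$, as in the standard definition of FFs~\cite{CS,Collinsbook}. The integrand of Eq.~\eqref{eq:def} thus acquires a factor $\xi^{-2\ep}$. In the FF counterterm, the hadron carries the fraction $z\xi$ of the momentum of the Born parton, so this factor is $(z\xi)^{-2\ep}$. Relative to the real emission, the $\MS$ counterterm is then
\begin{equation}
-\Big(\frac1\ep+\ln\mu_F^2\Big)(c_b+c_az^{-2\gamma-2\ep})\,p_{ab}.
\label{eq:MSct}
\end{equation}
The sum of Eqs.~\eqref{eq:bare} and \eqref{eq:MSct} is again Eq.~\eqref{eq:C0}.

Ref.~\cite{IP} has the same real and virtual terms. Its counterterm, Eq.~(30) there, contains $z^{-2\gamma}$ in place of $z^{-2\gamma-2\ep}$ in every channel, including $gg$. The difference between the two results is $-c_az^{-2\gamma}p_{ab}(z^{-2\ep}-1)/\ep$, whose limit is Eq.~\eqref{eq:shift}. The effect is easiest to see in the $C_F$ part of the $qg$ channel. Eq.~(45) of~\cite{IP} has $\chi-2\ln z$ where Eq.~\eqref{eq:C0} has $\chi$, and later compilations~\cite{thesis,vector} contain the same term. The vertex of~\cite{IP} is therefore consistent with FFs in a scheme that differs from $\MS$ by a finite redefinition. Our first derivation confirms this independently of the Jacobian, since its real-emission integrals are four-dimensional.

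The term proportional to $\delta(\zb)$ provides a separate check. In the $QQ$ channel the small-mass expansion is controlled by $\lambda_{QQ}/\zb^2=\rho$, so it is uniform at the endpoint. In the basis of distributions used in Eq.~\eqref{eq:HQQ}, $d_{QQ}$ contains $C_F[\frac32\ln(\mu_F^2/m^2)+2]\,\delta(\zb)$. Since $2S-J/2=-3L-4+o(1)$, the coefficient of $\delta(\zb)$ in $C_{QQ}$ tends to
\begin{equation}
\frac{\beta_0}{2}\ln\frac{\mu_R^2}{\kk}+C_F\Big(3\ln\frac{\kk}{\mu_F^2}-8\Big)-\frac{5n_f}{9}
+C_A\Big[\chi\ln\frac{s_0}{\kk}-\frac{\chi^2+\chi'}{2}+\frac{85}{18}+\frac{\pi^2}{2}\Big].
\end{equation}
The same expression follows from Eq.~\eqref{eq:Vreal} at $\rho=0$, together with the counterterms and the massless virtual correction in Eqs.~(37) and (38) of~\cite{IP}.

\paragraph{Large-mass limit.}
As $\rho\to\infty$, the functions $J$ and $S$ and the contribution of $W_{QQ}(z)$ vanish. The functions $T(0,\lambda)$ and $U(0,\lambda)$ decay as powers of $\lambda$, so radiation is confined to $\zb\lesssim\rho^{-1/2}$. Up to vanishing terms, the last bracket of Eq.~\eqref{eq:HQQ} integrates to
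\[
C_A\int_0^\rho\frac{d\lambda}{\lambda}\big[T(0,\lambda)-U(0,\lambda)-\chi+1+\ln\lambda\big]=C_A\Big[\frac{L^2}{2}+(1-\chi)L\Big]+{\cal O}(1).
\]
We also have $\Omega=L^2/2-L/2+{\cal O}(1)$ and $\Pi=L/3+{\cal O}(1)$. The double logarithms cancel, and
\begin{equation}
\int_0^1dz\,H_{QQ}=C_A\,\chi\ln\frac{s_0}{m^2}+\frac L3+{\cal O}(1).
\end{equation}
Both remaining logarithms are the expected ones. The first replaces $|\vk|$ by $m$ in the rapidity of the quark, and the second decouples the heavy flavor from $\alpha_s$. This checks $\Omega$, which drops out of the massless limit.

\section{Phenomenology}
\label{sec:pheno}

For $D^{*\pm}$-plus-Higgs production, Eqs.~\eqref{eq:main}--\eqref{eq:shift} replace the massless coefficients, and the same $\MS$ PDFs and FFs can be used. The heavy jet of~\cite{source,dijet} is identified with the heavy quark itself. Its vertex is obtained by setting $D_b=\delta_{bQ}\,\delta(1-\xi)$ and omitting the final-state subtraction $c_az^{-2\gamma}d_{ab}$. The term $R_{gQ}$ is then the impact factor of~\cite{dijet}. The other terms add the incoming heavy quark at NLO and remove its overlap with gluon splitting.

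The only integrals left in the heavy coefficients are one-dimensional. With $t=|\vq\,|$, the azimuthal average of $e^{in(\phi_q-\phi_h)}/\Delta_1$ is
\[
G(t)=\frac1B\Big(\frac{2t}{1+\lambda+t^2+B}\Big)^n,\qquad B=\sqrt{(1+\lambda+t^2)^2-4t^2},
\]
with $G(0)=\delta_{n0}/(1+\lambda)$. The identity $\Delta_\zeta-\zeta\Delta_1=(1-\zeta)(1+\lambda-\zeta t^2)$ then gives
\begin{align}
T(\zeta,\lambda)&=2(1-\zeta)^2\int_0^\infty dt\,t^{2\gamma+1}X(t),\qquad X(t)=\frac{G(t)-\zeta G(\zeta t)}{(1-\zeta)(1+\lambda-\zeta t^2)},\nonumber\\
U(\zeta,\lambda)&=-2\lambda\int_0^\infty dt\,t^{2\gamma-1}\big[\partial_\lambda G(t)+\partial_\lambda G(\zeta t)+2X(t)\big].
\end{align}
The integrands are elementary, and the apparent pole of $X$ is removable.

The scale dependence follows from Eqs.~\eqref{eq:V}--\eqref{eq:light}. For every value of the mass,
\begin{equation}
\begin{gathered}
\frac{\partial C_{ab}}{\partial\ln\mu_R^2}=\frac{\beta_0}{2}\,c_a\delta_{ab}\,\delta(\zb),\qquad
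\frac{\partial C_{ab}}{\partial\ln s_0}=C_A\chi\,c_a\delta_{ab}\,\delta(\zb),\\
\frac{\partial C_{ab}}{\partial\ln\mu_F^2}=-(c_b+c_az^{-2\gamma})\,P_{a\to b}(z),
\end{gathered}
\end{equation}
where $P_{a\to b}$ are the regularized DGLAP kernels. At relative order $\alpha_s$, these terms cancel the running of the coupling, this vertex's half of the factor $s_0^{-\omega}$, and the evolution of the PDFs and FFs.

Scale variations cannot reveal the term in Eq.~\eqref{eq:shift}, because it contains no scale logarithm. Including it is equivalent to the replacement
\begin{equation}
D_a\to D_a+\frac{\alpha_s}{\pi}\sum_b(p_{ab}\ln z)\otimes D_b
\end{equation}
in the Born term. The shift is negative for positive FFs, and it is not suppressed by a power of the transverse momentum. For example, the diagonal quark entry changes the $N$th Mellin moment of the FF by the relative amount $-(\alpha_sC_F/\pi)[\psi'(N)+\psi'(N+2)]$. The shift applies to light hadrons as well.

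Finally, the massless approximation is not uniform in the conformal spin. In Eq.~\eqref{eq:TU} with $\lambda=\rho$, shift $\phi_q\to\phi_q+i\tau$, where $0<\sinh\tau<m/|\vk|$. No singularity is crossed, because
\[
|\Delta_\zeta|\ge\Big(1-\frac{\cosh\tau}{\sqrt{1+\rho}}\Big)(1+\rho+\zeta^2t^2)>0 .
\]
Hence $R_{gQ}={\cal O}(e^{-n\tau})$ at fixed $z$, $\nu$ and $m$, and $C_{gQ}$ stays bounded as $n\to\infty$. The massless coefficient~\eqref{eq:C0} grows instead like $-2(1+c_gz^{-2\gamma})\,p_{gQ}\ln n$, since $\chi\sim-2\ln n$ and $\Theta$ is bounded in $n$. The mass correction to this NLO coefficient is thus not power suppressed for $n\gg|\vk|/m$. These harmonics resolve angles $|\varphi|\lesssim m/|\vk|$ around the back-to-back peak of the azimuthal distributions studied in~\cite{source}.

\section{Toward a general-mass resummation}
\label{sec:conclusions}

We have obtained the NLO impact factor for open heavy flavor at arbitrary quark mass, and we have corrected its massless $\MS$ limit. The calculation is analytic. The size of the corrections for given cuts, and their effect on the stability reported in~\cite{source,CL}, remain to be determined numerically.

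As in those works, hybrid factorization is assumed. The light-cone definition of $x$ and $\xi$ and the subtraction~\eqref{eq:main} specify our general-mass scheme, and nonperturbative power corrections are neglected. Two further ingredients lie outside this calculation. The first is the mass in the quark loops of the NLO BFKL kernel, a process-independent effect that has been studied for nonlinear evolution~\cite{DL}. It is needed for an NLA cross section that is exact in $m$. The second is the ${\cal O}(\alpha_s^3)$ massive gluon channel. It is needed for NLO accuracy at $|\vk|\lesssim m$ when the proton has no intrinsic heavy component.

\end{document}
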